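\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Bias of the Card-Cyclic to Random Shuffle]
{Short Proofs of the Limit Theorems for the Card-Cyclic to Random Insertion Shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lay out the cards $1,\dots,n$ in a row, and move card 1, then card 2, and so on
up to card $n$, each to a uniformly random position. Pinsky found the limiting
law of the final position of an arbitrary card. We derive this law from one
identity between two events and one linear recursion, without following the
motion of the card. The same recursion shows in a few lines that the shuffle is
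asymptotically at total variation distance 1 from uniform. We also shorten the
proofs of Pinsky's local limit theorems for the two ends of the deck.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A deck starts with the cards $1,\dots,n$ in increasing order from left to right.
Let $W_1,\dots,W_n$ be independent and uniform on $\{1,\dots,n\}$. At step $t$,
card $t$ is taken out and put back so that it occupies position $W_t$; we say
that it \emph{lands} there. These $n$ steps make up the \emph{card-cyclic to
random insertion shuffle} of Pinsky \cite{P}. Call the final deck $\sigma$, so
that $\sigma_i$ is the card in position $i$ and $\sigma^{-1}_j$ is the position
of card $j$. Write $p_n$ for the law of $\sigma$ and $U_n$ for the uniform law.

Pinsky described the bias of $p_n$ in four limit theorems, and we give simpler
proofs of all four. We keep his numbering. The main one is
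Theorem~\ref{general}, which treats an arbitrary card. Its entire proof consists
of Lemma~\ref{color} and the first half of Section~5. Throughout, $j=j_n$ is an
integer between 1 and $n$, and limits are taken as $n\to\infty$ unless we say
otherwise.

The first two theorems concern the ends of the deck.

\begin{theorem}\label{First}
The card in the first position satisfies the following.

\noindent i. If $j/n\to b\in(0,1]$, then $nP(\sigma_1=j)\to e^{b-1}$. The law of
$\sigma_1/n$ converges weakly to $e^{-1}\delta_0+e^{x-1}dx$ on $[0,1]$.

\noindent ii. If $j/n\to0$ and $\liminf j/\sqrt{n\log n}>1$, then
$nP(\sigma_1=j)\to e^{-1}$.

\noindent iii. If $j/\sqrt n\to d\in[0,\infty]$, then
$$
\sqrt n\,P(\sigma_1=j)\to e^{-1}\int_d^\infty e^{-y^2/2}dy.
$$
The law of $\sigma_1/\sqrt n$ converges vaguely on $[0,\infty)$ to the measure
with this density, whose mass is $e^{-1}$.
\end{theorem}

\begin{remark}
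In \cite{P}, part (ii) requires the lower limit to exceed $\sqrt2$.
\end{remark}

\begin{theorem}\label{Last}
The card in the last position satisfies the following.

\noindent i. If $j/n\to b\in[0,1)$, then $nP(\sigma_n=j)\to\frac{e^b}{e-1}$. The
law of $\sigma_n/n$ converges weakly to $\frac{e^x}{e-1}dx$ on $[0,1]$.

\noindent ii. If $j/n\to1$ and $n-j\to\infty$, then
$nP(\sigma_n=j)\to\frac e{e-1}$.

\noindent iii. For each fixed $l\ge0$, one has
$nP(\sigma_n=n-l)\to\frac{e-e^{-l}}{e-1}$.
\end{theorem}

The next theorem gives an event that separates $p_n$ from $U_n$.

\begin{theorem}\label{TV}
Let $A^{(n)}_{M,L}$ be the event that $\sigma_i\le M\sqrt n$ for some $i\le L$.
Then
\begin{equation}\label{TVcond}
\lim_{M,L\to\infty}\ \lim_{n\to\infty}p_n(A^{(n)}_{M,L})=1.
\end{equation}
Consequently $\|p_n-U_n\|_{\mathrm{TV}}\to1$.
\end{theorem}

\begin{remark}
The statement in \cite{P} is the case $L=CM^2$ with $C$ large. Here $L$ may grow
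arbitrarily slowly.
\end{remark}

We come to the main theorem. For $b\in[0,1]$, define $G_b$ on $[0,1]$ by
$$
G_b(y)=\begin{cases}
ye^{1-b}, & y\le 1-(1-b)e^b;\\
e^{(1-y)e^{-b}}-(1-y)e^{1-b}, & y\ge 1-(1-b)e^b.
\end{cases}
$$

\begin{theorem}\label{general}
The function $G_b$ is an increasing bijection of $[0,1]$. Let $F_b=G_b^{-1}$.
If $j/n\to b\in[0,1]$, then
$$
\lim_{n\to\infty}P(\sigma^{-1}_j\le xn)=F_b(x),\qquad x\in[0,1].
$$
\end{theorem}

The proof also gives the asymptotic independence stated in
\cite[Corollary 3]{P}.

\begin{corollary}\label{joint}
Fix $m$, and let $j_1,\dots,j_m$ be distinct cards with $j_i/n\to b_i$. Then
$\frac1n(\sigma^{-1}_{j_1},\dots,\sigma^{-1}_{j_m})$ converges in law to a vector
of independent random variables with distribution functions
$F_{b_1},\dots,F_{b_m}$.
\end{corollary}

Theorems \ref{TV} and \ref{general} both come from a coloring of the deck. Fix
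$k\in\{0,\dots,n\}$. At the start, color the cards $1,\dots,k$ red and the others
blue. \emph{At step $t$, card $t$ takes the color of the card that occupied
position $W_t$ just before that step.} No other card changes color. Let $R_t$ be
the number of red cards after step $t$, with $R_0=k$, and put $a=1+\frac1n$.

\begin{lemma}\label{color}
i. After step $t$, the red cards occupy the positions $1,\dots,R_t$. For every
card $j$,
\begin{equation}\label{key}
\{\sigma^{-1}_j\le R_n\}=\{W_j\le R_{j-1}\}.
\end{equation}
ii. For $0\le t\le n$,
\begin{equation}\label{moments}
\frac{ER_t}n=a^{(t-k)^+}-\Big(1-\frac kn\Big)a^t,\qquad \Var R_t\le e^2n.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the red cards precede the blue ones before step $t$. Once card $t$
is taken out, either $R_{t-1}-1$ or $R_{t-1}$ red cards remain. If
$W_t\le R_{t-1}$, then card $t$ comes back red and has only red cards on its
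left. If $W_t>R_{t-1}$, then it comes back blue and has only blue cards on its
right. In both cases the red cards still precede the blue ones. Card $j$ can
change color only at step $j$, so each side of \eqref{key} is the event that card
$j$ ends up red.

Just before step $t$, card $t$ is red if and only if $t\le k$. Hence
$$
R_t=R_{t-1}+1_{\{W_t\le R_{t-1}\}}-1_{\{t\le k\}}=aR_{t-1}-1_{\{t\le k\}}+D_t,
$$
where $D_t=1_{\{W_t\le R_{t-1}\}}-R_{t-1}/n$. We have $|D_t|\le1$ and
$E(D_t\mid W_1,\dots,W_{t-1})=0$. Therefore $ER_t=aER_{t-1}-1_{\{t\le k\}}$ and
$\Var R_t\le a^2\Var R_{t-1}+1$. Since $an-1=n$ and $a^n\le e$, both claims in
\eqref{moments} follow by induction.
\end{proof}

Sections 2--5 contain the proofs of Theorems \ref{First}--\ref{general}, in that
order, and can be read independently. Corollary \ref{joint} is proved after
Theorem \ref{general}.

\medskip

Two earlier proofs of Theorem \ref{general} are known to us. Pinsky conditions on
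$W_j$ and splits the shuffle into three stages. He analyzes each stage by a law
of large numbers for sums of geometric variables, and treats the two branches of
$G_b$ separately. Jonasson \cite[Lemma 2.3]{J} reproved the theorem, together
with a bound on the conditional variance of the final position, which we do not
consider. He too conditions on $W_j$ and follows the card through several stages
in two cases, using an intermediate hypergeometric variable and nested
conditional variances. His Lemma 2.1 is a mean and variance recursion of the same
kind as the one above.

The boundary between our two colors is the \emph{barrier} of Morris, Ning and
Peres \cite{MNP}, and that device is due to them. They start it from a specially
prepared random deck and follow it through many rounds, in their proof that the
repeated shuffle needs order $\log n$ rounds to mix. (This also implies the last
assertion of Theorem \ref{TV}.) What we add is to start the barrier at an
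arbitrary place in the ordered deck and to use \eqref{key}. The probability that
card $j$ finishes to the left of the barrier is then \emph{exactly}
$ER_{j-1}/n$, and the barrier finishes at a nearly deterministic place. Thus
there is no conditioning on $W_j$, there are no stages, and one computation
produces both branches of $G_b$.

For Theorems \ref{First} and \ref{Last}, the exact formulas that we start from,
and the counting behind them, are Pinsky's. We rederive them for completeness.
The simplification there is in the asymptotic analysis, which we reduce to a
Poisson distribution function in one case and to dominated convergence in the
other. We do not revisit the lattice path enumeration in
\cite[Theorems 5 and 6]{P}, and no result of \cite{P} is used in our proofs.

\section{Proof of Theorem \ref{First}}

The relative order of two cards changes only when one of them is moved. So card
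$j$ finishes first if and only if none of the cards $1,\dots,j-1$ is on its left
just after step $j$, and every later card lands on its right. If $W_j=1$, this
says only that $W_t>1$ for all $t>j$. Otherwise, the cards on its left just after
step $j$ must be $j+1,\dots,k$ for some $k\in\{j+1,\dots,n\}$, and the conditions
are
\begin{align*}
&W_t>k-t\quad(t<j), && W_j=k-j+1,\\
&W_t>k-t+1\quad(j<t\le k), && W_t>1\quad(t>k).
\end{align*}
The first of these says that the cards $1,\dots,j-1$ land to the right of card
$k$, and the last two say that the later cards land to the right of card $j$. The
number of solutions is $(n-1)(n-2)\cdots(n-k+1)\,(n-1)^{n-k}$. Dividing by $n^n$
and summing over $k$, we obtain
\begin{equation}\label{firstform}
P(\sigma_1=j)=\frac1n\Big(1-\frac1n\Big)^{n-j}+c_nP(X\le n-1-j),
\end{equation}
where $X$ is Poisson with mean $n-1$ and, by Stirling's formula,
$$
c_n=\frac{(n-1)!\,e^{n-1}}{n^n}\sim e^{-1}\sqrt{\frac{2\pi}n}.
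$$

\noindent\emph{Proof of (i) and (ii).} For $\theta\ge0$ we have
$Ee^{-\theta(X-n+1)}=e^{(n-1)(e^{-\theta}-1+\theta)}\le e^{n\theta^2/2}$.
Markov's inequality with $\theta=j/n$ shows that the second term in
\eqref{firstform} is at most $c_ne^{-j^2/2n}$. This is $o(1/n)$ under either
hypothesis, while $n$ times the first term tends to $e^{b-1}$, with $b=0$ in
case (ii).

Placed at the points $j/n$, the first terms form a measure that converges weakly
to $e^{x-1}dx$, of mass $1-e^{-1}$. So the total mass of the second terms tends
to $e^{-1}$. By the bound just proved, the part of it on $j\ge\epsilon n$ tends
to 0 for every $\epsilon>0$. This gives the atom at 0.

\medskip
\noindent\emph{Proof of (iii).} The first term in \eqref{firstform} is at most
$1/n$. By the central limit theorem,
$P(X\le n-1-j)\to(2\pi)^{-1/2}\int_d^\infty e^{-y^2/2}dy$, which gives the stated
limit. Since $\sqrt n\,P(\sigma_1=j)$ is bounded uniformly in $n$ and $j$, vague
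convergence follows by bounded convergence. The limiting mass is
$e^{-1}\int_0^\infty ye^{-y^2/2}dy=e^{-1}$.
\hfill$\square$

\section{Proof of Theorem \ref{Last}}

Card $j$ finishes last if and only if none of the cards $1,\dots,j-1$ is on its
right just after step $j$, and every later card lands on its left. If $W_j=k$,
then we need $k\ge j$, the cards on its right just after step $j$ must be
$k+1,\dots,n$, and the conditions are
$$
W_t\le k\quad(t<j),\qquad W_t\le k-1\quad(j<t\le k),\qquad W_t\le t-1\quad(t>k).
$$
Putting $k=n-r$, and reading $0^0$ as 1, we get
$$
nP(\sigma_n=j)=\sum_{r=0}^{n-j}\Big(1-\frac rn\Big)^{j-1}
\Big(1-\frac{r+1}n\Big)^{n-r-j}\prod_{i=1}^r\Big(1-\frac in\Big).
$$
Since $1-x\le e^{-x}$ and $r\le n-1$, the term with index $r$ is at most
$$
\exp\Big(-\frac{r(n-r-1)}n-\frac{r(r+1)}{2n}\Big)\le e^{-r/2}.
$$
If $j/n\to b$ and $r$ is fixed, this term tends to
$e^{-rb-(r+1)(1-b)}=e^{b-1-r}$. If also $n-j\to l\in\{0,1,\dots,\infty\}$, then
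dominated convergence gives
$$
nP(\sigma_n=j)\to e^{b-1}\sum_{r=0}^le^{-r}.
$$
Parts (i) and (ii) are the case $l=\infty$, and part (iii) is the case
$l<\infty$, $b=1$. The weak limit follows by bounded convergence.
\hfill$\square$

\section{Proof of Theorem \ref{TV}}

Let $u=\min(M,L^{1/4})$ and use the coloring with $k=[u\sqrt n]$. After step $k$,
all red cards have numbers at most $k$, and they stay red. So $A^{(n)}_{M,L}$
occurs if $R_k\ge1$ and $R_n\le L$. Now $R_k=0$ if and only if $W_t>k-t+1$ for
all $t\le k$, which has probability
$\prod_{i=1}^k(1-\frac in)\le e^{-k^2/2n}$. Also, by \eqref{moments} and the
inequality $a^k\ge1+\frac kn$,
$$
ER_n=na^{n-k}\Big(1-\Big(1-\frac kn\Big)a^k\Big)\le\frac{ek^2}n\le e\sqrt L.
$$
Markov's inequality therefore gives
\begin{equation}\label{TVbound}
\liminf_{n\to\infty}p_n(A^{(n)}_{M,L})\ge1-e^{-u^2/2}-\frac e{\sqrt L},
\end{equation}
and the right hand side tends to 1 as $M,L\to\infty$. On the other hand,
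$U_n(A^{(n)}_{M,L})\le LM/\sqrt n\to0$. Hence $\|p_n-U_n\|_{\mathrm{TV}}\to1$.

\medskip

The argument in \cite{P} likewise bounds only the lower limit in $n$. To justify
\eqref{TVcond} exactly as written, we check that the inner limit exists; this is
not needed elsewhere. Let $m=[M\sqrt n]$, and let $c$ be the leftmost of the
cards $1,\dots,m$ after step $m$. Then $A^{(n)}_{M,L}$ is the event that $c$
finishes in a position at most $L$. After step $m$, the cards to the left of $c$
are $m+1,\dots,m+r$ for some $r\ge0$. If $\rho/\sqrt n\to y>0$, then
$$
P(r\ge\rho)=\prod_{t=1}^m\Big(1-\frac{m+\rho-t}n\Big)\to e^{-M^2/2-My}.
$$
So $r/\sqrt n$ converges in law, and it suffices to show that the conditional
probability of $A^{(n)}_{M,L}$ given $r$ converges whenever
$r/\sqrt n\to y\in[0,\infty)$.

Let $V_i$ count the cards among $m+1,\dots,m+i$ that land to the left of $c$. For
$i\le r$, card $m+i$ does so if and only if $W_{m+i}\le r-i+1+V_{i-1}$. These
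thresholds are at most $r$, so $EV_i\le r^2/n$, and deleting $V_{i-1}$ from all
of them changes some outcome with probability at most $r^3/n^2\to0$. Thus $V_r$
converges in law to a Poisson variable $V$ of mean $y^2/2$. Each of the remaining
$n-o(n)$ steps moves $c$ from its current position $p$ to $p+1$ with probability
$p/n$, and otherwise leaves it at $p$. The geometric waiting times, divided by
$n$, converge to independent exponential variables $\xi_p$ of rate $p$. So the
conditional probability tends to $P(\sum_{V<p\le L}\xi_p>1)$, with $V$
independent of the $\xi_p$.
\hfill$\square$

\section{Proofs of Theorem \ref{general} and Corollary \ref{joint}}

\noindent\emph{Proof of Theorem \ref{general}.} For $b,s\in[0,1]$, put
$$
H_b(s)=e^{(b-s)^+}-(1-s)e^b.
$$
This is continuous in $s$, with $H_b(0)=0$, $H_b(1)=1$ and $H_b'(s)>0$ for
$s\notin\{0,b\}$. So $H_b$ is an increasing bijection of $[0,1]$. The breakpoint
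of $G_b$ is $H_b(b)$. For $s\le b$ we have $H_b(s)=e^{b-1}H_1(s)$, and for
$s\ge b$ we have $1-H_b(s)=(1-s)e^b$. Substituting in the definition of $G_b$
gives $G_b(H_b(s))=H_1(s)$ for all $s$. Thus $G_b$ is an increasing bijection,
and
\begin{equation}\label{param}
F_b=H_b\circ H_1^{-1}.
\end{equation}

Use the coloring with $k=[sn]$. By \eqref{key} and \eqref{moments},
\begin{equation}\label{redprob}
P(\sigma^{-1}_j\le R_n)=P(W_j\le R_{j-1})=\frac{ER_{j-1}}n\to H_b(s).
\end{equation}
By \eqref{moments} and Chebyshev's inequality, $R_n/n\to H_1(s)$ in probability.
Fix $x\in(0,1)$; the cases $x=0,1$ are trivial. If $s<H_1^{-1}(x)$, then
$P(R_n\le xn)\to1$, so \eqref{redprob} gives
$$
\liminf_{n\to\infty}P(\sigma^{-1}_j\le xn)\ge H_b(s).
$$
If $s>H_1^{-1}(x)$, then $P(R_n\ge xn)\to1$, so the upper limit is at most
$H_b(s)$. Letting $s$ tend to $H_1^{-1}(x)$ from each side and using
\eqref{param} completes the proof.
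\hfill$\square$

\medskip
\noindent\emph{Proof of Corollary \ref{joint}.} Run $m$ colorings with the same
$W_1,\dots,W_n$, the $i$-th one with $k=[s_in]$, and let $R^i_t$ be its number of
red cards. By \eqref{moments}, $R^i_{j_i-1}/n\to H_{b_i}(s_i)$ in probability. So
by \eqref{key}, the event $\{\sigma^{-1}_{j_i}\le R^i_n\}$ differs from
$\{W_{j_i}\le nH_{b_i}(s_i)\}$ by an event of probability $o(1)$. The latter
events are independent, whence
$$
P(\sigma^{-1}_{j_i}\le R^i_n\text{ for all }i)\to\prod_{i=1}^mH_{b_i}(s_i).
$$
Now compare $R^i_n$ with $x_in$, as in the preceding proof.
\hfill$\square$

\begin{remark}
Differentiating \eqref{param} shows that the density $f_b$ of $F_b$, at the point
$x=e^{1-s}-(1-s)e$ with $0<s<1$, is
$$
f_b(x)=\begin{cases}e^{b-1}, & s<b;\\[2pt]
\dfrac{e^{b-1}}{1-e^{-s}}, & s>b.\end{cases}
$$
In particular, for fixed $x$ it is a constant multiple of $e^b$ on each side of
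$b=s$. This gives at once the monotonicity and convexity in
\cite[Corollary 5(ii)]{P}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{J} J. Jonasson, \emph{Card-cyclic-to-random shuffling with relabeling},
ALEA Lat. Am. J. Probab. Math. Stat. \textbf{12} (2015). Statement numbers refer
to arXiv:1501.05485.

\bibitem{MNP} B. Morris, W. Ning and Y. Peres, \emph{Mixing time of the
card-cyclic-to-random shuffle}, Ann. Appl. Probab. \textbf{24} (2014),
1835--1849.

\bibitem{P} R. G. Pinsky, \emph{Probabilistic and combinatorial aspects of the
card-cyclic to random insertion shuffle}, Random Structures Algorithms
\textbf{46} (2015), 362--390. Statement numbers refer to arXiv:1105.3618.

\end{thebibliography}

\end{document}
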